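\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\U}{{\boldsymbol\Upsilon}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Lbs}{\mathrm{Lip}_{bs}}
\newcommand{\Cb}{\mathcal C_b^\infty}
\newcommand{\slo}[1]{\lvert\mathrm D#1\rvert}
\newcommand{\gr}[1]{\lvert\nabla#1\rvert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bff}{\mathbf f}
\newcommand{\out}{\eta_{B_r^{\mathrm c}}}
\newcommand{\Rad}{\textup{(}\ensuremath{\mathsf{Rad}}\textup{)}}
\newcommand{\RadS}{\textup{(}\ensuremath{\mathsf{Rad}^\star}\textup{)}}
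\newcommand{\AC}{\textup{(}\ensuremath{\mathsf{AC}}\textup{)}}
\newcommand{\CC}{\textup{(}\ensuremath{\mathsf{CC}_r}\textup{)}}
\newcommand{\CE}{\textup{(}\ensuremath{\mathsf{CE}_r}\textup{)}}
\newcommand{\cSL}{\textup{(}\ensuremath{\mathsf{cSL}^\otimes_r}\textup{)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ese}[thm]{Example}

\begin{document}

\title[Analysis and geometry of configuration spaces: a short proof]
{The analytic and the geometric structure\\ of configuration spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dello Schiavo and Suzuki identified the Dirichlet form on the configuration
space over a singular base space with the Cheeger energy of the
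$L^2$-transportation distance, and the intrinsic distance of the form with that
distance. We give a short proof of both identifications and of the underlying
Rademacher theorem. The main step is an explicit formula, built from the dual
variables of a finite matching problem, for functions with square field at most
one that realize the distance between two configurations.

We also show by an example that the original statement needs a further condition
on the core chosen on the base space. We prove the theorem under a condition
that is necessary for each of its conclusions, and automatic for the smooth core
and for the Lipschitz core.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The configuration space $\U$ over a metric measure space $(X,\sd,\sm)$ consists
of the point measures on $X$ that are finite on bounded sets. Given a square
field $\Gamma$ on $X$ and a probability measure $\mu$ on $\U$, it carries
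\begin{itemize}
\item an \emph{analytic structure}: the Dirichlet form $(\E,\F)$ obtained by
lifting $\Gamma$ to cylinder functions and closing in $L^2(\mu)$, with its square
field $\Gamma^\U$ and its intrinsic distance $\sd_\mu$;
\item a \emph{geometric structure}: the $L^2$-transportation extended distance
$\sd_\U$, with its Cheeger energy $\Ch$.
\end{itemize}
The main theorem of L.~Dello Schiavo and K.~Suzuki in \cite{DS} asserts that
$\E=\Ch$ and $\sd_\mu=\sd_\U$ \cite[Thms.~5.8, 5.25]{DS}. Both identities rest on
a Rademacher theorem \cite[Thm.~5.2]{DS}, where the difficulty is to approximate
a $\sd_\U$-Lipschitz function by cylinder functions. We give a short proof of
these three results and determine exactly when they hold.

\subsection{Setting}
As in \cite{DS}, the space $X$ is complete and separable, but need not be locally
compact. The square field is given on a core $\D$ contained in the algebra $\Lbs$
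of Lipschitz functions with bounded support. Throughout, the intensity $\sm_\mu$
of $\mu$ is locally finite and absolutely continuous, and the lifted form is
closable (Assumption~\ref{a:standing}).

Write $f^\star\gamma\coloneqq\int f\dd\gamma$, and $\slo f$ for the slope of $f$.
In \cite{DS} the base space is assumed to have the Rademacher property \Rad. We
use the following version of it, which concerns a single linear statistic:
for all $f\in\Lbs$ and $\varphi\in\Cb(\R)$,
\begin{equation}\tag{$\mathsf{Rad}^\star$}
\varphi(f^\star)\in\F\qquad\text{and}\qquad
\Gamma^\U\big(\varphi(f^\star)\big)\le\varphi'(f^\star)^2\,(\slo f^2)^\star
\quad\mu\text{-a.e.}
\end{equation}

\subsection{Main results}
The hypotheses \cSL\ and \CE\ below are those of \cite{DS}. They are recalled in
\S\ref{ss:dist}.

\begin{mthm}
Assume \RadS.
\begin{enumerate}[$(i)$]
\item Every bounded $\mu$-measurable $L$-Lipschitz function $u$ on $(\U,\sd_\U)$
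belongs to $\F$, and $\Gamma^\U(u)\le L^2$ $\mu$-a.e.
\item If $\slo f^2\le\Gamma(f)$ $\sm$-a.e.\ for all $f\in\D$, then $\E=\Ch$,
with equality of domains.
\item If \cSL\ and \CE\ hold, then $\sd_\mu=\sd_\U$.
\end{enumerate}
Conversely, each of the three conclusions implies \RadS.
\end{mthm}

The only hypothesis not taken from \cite{DS} is \RadS\ in place of \Rad.
\begin{itemize}
\item \Rad\ implies \RadS, for every $\mu$, when $\D=\Lbs$, and when
$\D=\mathcal C_c^\infty$ on a complete Riemannian manifold
(Prop.~\ref{p:suff}). These are the cores used in \cite[\S7.1]{DS} for manifolds
and for infinitesimally Hilbertian, $\mathsf{RCD}$ and $\mathsf{MCP}$ spaces.
\item For an arbitrary core, \emph{the three theorems are false as printed}.
Example~\ref{e:counter}, over $\R^3$, meets all their hypotheses and none of
their conclusions.
\end{itemize}
By the converse statement, the Main Theorem contains every instance of those
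theorems in which the conclusion is true. Their other hypotheses are weakened.
Of the absolute continuity of all marginals we keep only $\sm_\mu\ll\sm$. Of the
tensorization assumption we keep only the inequality on $X$ in $(ii)$.

\subsection{Method}
Let $f_t$ be a subsolution of the Hamilton--Jacobi equation
$\partial_tf+\frac12\slo f^2=0$ on $X$. Summing over the points of a
configuration, we see that $G_t\coloneqq f_t^\star-t/2-\mathrm{const}$ satisfies
\[
-\partial_tG_t\ \ge\ \tfrac12\big(1+\Gamma^\U(G_t)\big)\ \ge\ \Gamma^\U(G_t)^{1/2}.
\]
If $\varphi$ increases from $0$ to $1$, the function
$v\coloneqq\int\varphi(G_t)\dd t$ therefore satisfies
\[
\Gamma^\U(v)^{1/2}\le\int-\partial_t\varphi(G_t)\dd t\le1 .
\]
Duality for a finite matching problem provides an explicit $f_t$ for which $v$
almost realizes the distance between two prescribed configurations. This gives
$\sd_\U\le\sd_\mu$. The lattice form of the Stone--Weierstrass theorem turns this
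two-point estimate into the Rademacher theorem.

The argument needs none of the labeling maps, infinite-product forms,
Kuwae--Shioya convergence, tensorization theorems or weak upper gradients of
\cite{DS}, and no result of that paper is used. The proof of $(i)$--$(iii)$
occupies \S\S\ref{s:an}--\ref{s:inter}. Condition \RadS\ is discussed in
\S\ref{s:ex}.

\subsection{Literature}

\subsubsection{Configuration spaces}
The lifting of square fields to $\U$ in this generality is due to Z.-M.~Ma and
M.~R\"ockner~\cite{MR}. Over manifolds, and for quasi-invariant $\mu$, the
Rademacher theorem and the identification of distances are due to R\"ockner and
A.~Schied~\cite{RS}. The identity $\E=\Ch$ for Poisson measures over manifolds was
stated by M.~Erbar and M.~Huesmann~\cite{EH}; see \cite[Rmk.~5.9]{DS}.

The closest later work is by Suzuki~\cite{Suz}. Over $\R^n$, he approximates
$\sd_\U$ by partial matching pseudo-distances, takes their Lipschitz functions as
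the core, and identifies the resulting form with $\Ch$. The matching problem in
Lemma~\ref{l:dual} is a variant of his, and of the transport with a boundary
reservoir of A.~Figalli and N.~Gigli~\cite{FG}. In \S\ref{ss:dist} we keep the
strategy of \cite{DS}, which is to condition on the points outside a ball.

\subsubsection{Metric measure geometry}
The use of Kantorovich potentials to approximate a transportation distance by
cylinder functions comes from M.~Fornasier, G.~Savar\'e and
G.~E.~Sodini~\cite{FSS}, who treat Wasserstein spaces. The principle that a
two-point estimate suffices to compare a form with a Cheeger energy appears in
L.~Ambrosio, Erbar and Savar\'e~\cite[\S12]{AES} and in \cite{Sav}; we prove
directly what we need of it. The link between Hamilton--Jacobi subsolutions and
transport is classical \cite{BGL,Kuw,AGS}, as is the passage through level sets
from an evolutive Hamilton--Jacobi equation to a stationary one \cite{Osh}. Our
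contribution is to combine these ideas in formula~\eqref{eq:v}.
Example~\ref{e:counter} is akin to the failure of density of smooth functions in
weighted Sobolev spaces \cite{Zhi}.

\section{Analytic structure}\label{s:an}

\subsection{Base spaces}
Let $(X,\sd)$ be complete and separable, and let $\sm$ be a fully supported Borel
measure, finite on bounded sets. Fix $o\in X$ and let $B_r$ be the open ball of
radius $r$ about $o$. We write $\Cb(\R^k)$ for the smooth functions that are
bounded together with all their derivatives.

The core $\D\subset\Lbs$ is an algebra generating the topology, and
$F(f_1,\dots,f_k)-F(0)\in\D$ whenever $f_i\in\D$ and $F\in\Cb(\R^k)$. The square
field $\Gamma$ is a non-negative symmetric bilinear map on $\D$ obeying the chain
rule. Its values are classes of bounded functions with bounded support. The form
$\int\Gamma(f)\dd\sm$ is closable in $L^2(\sm)$, with closure $\E^X$. Every metric
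local diffusion space of \cite{DS} with Lipschitz core is of this kind.

Property \Rad\ means that every $L$-Lipschitz $f$ lies in the broad local domain
of $\E^X$, with $\Gamma(f)\le L^2$ a.e. The tensorization assumption $(\otimes)$
of \cite{DS} asks that, for every $n$, the product square field
$\Gamma^{\otimes n}$ of a bounded Lipschitz function on $X^n$ equal its squared
slope a.e. The case $n=1$ gives the hypothesis in part $(ii)$ of the Main Theorem.

\subsection{Configuration spaces}
The vague topology on $\U$ is generated by the maps $f^\star$, with $f$ bounded,
continuous and of bounded support. It is Polish \cite[\S4.1]{Kal}. On $\U$, the
words `continuous', `compact' and `Borel' refer to this topology, and `Lipschitz'
refers to $\sd_\U$. The intensity of the Borel probability measure $\mu$ is defined
by $\int f\dd\sm_\mu=\int f^\star\dd\mu$.

A \emph{cylinder function} is a function $u=F(\bff^\star)$, with $F\in\Cb(\R^k)$
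and $\bff=(f_1,\dots,f_k)\in\D^k$. We set
\begin{equation}\label{eq:cdc}
\Gamma^\U(u)\coloneqq\sum_{i,j}(\partial_iF\,\partial_jF)(\bff^\star)\,
\Gamma(f_i,f_j)^\star,\qquad \E(u)\coloneqq\int\Gamma^\U(u)\dd\mu .
\end{equation}

\begin{ass}[Standing]\label{a:standing}
The intensity $\sm_\mu$ is finite on bounded sets, $\sm_\mu\ll\sm$, and the form
$\E$ on cylinder functions is closable in $L^2(\mu)$.
\end{ass}

In particular $\mu$-a.e.\ configuration avoids any given $\sm$-null set, so that
\eqref{eq:cdc} does not depend on the representatives of $\Gamma(f_i,f_j)$.

Let $\mu_r^\eta$ be the conditional law of the restriction $\gamma_{B_r}$, given
$\gamma_{B_r^{\mathrm c}}=\out$. Define $\Gamma_r$ as in \eqref{eq:cdc}, with
$\mathbf 1_{B_r}\Gamma(f_i,f_j)$ in place of $\Gamma(f_i,f_j)$. Then
$\Gamma_r(u)\uparrow\Gamma^\U(u)$ $\mu$-a.e.\ as $r\to\infty$.

\begin{rem}[Comparison with \cite{DS}]\label{r:standing}
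Assumption~\ref{a:standing} holds in all three theorems of \cite{DS}. Local
finiteness of $\sm_\mu$ is assumed there. The relation $\sm_\mu\ll\sm$ follows from
their condition \AC, by which the first $n$ points of a measurable enumeration
have an absolutely continuous law for every $n$. It also follows from \CE.

Closability is assumed in Theorems~5.2 and~5.8. Theorem~5.25 assumes instead \CC,
the closability of $\int\Gamma_r(\cdot)\dd\mu_r^\eta$ in $L^2(\mu_r^\eta)$ for all
$r$ and a.e.\ $\eta$. This suffices, by the usual superposition argument. Let
$(u_k)$ be an $\E$-Cauchy sequence of cylinder functions tending to $0$ in
$L^2(\mu)$. Pass to a subsequence for which $\|u_k\|_{L^2}$ and
$\E(u_{k+1}-u_k)^{1/2}$ are summable. For a.e.\ $\eta$, the same holds for the
functions $u_k(\cdot+\out)$ and the conditional form. So \CC\ and dominated
convergence give $\int\Gamma_r(u_k)\dd\mu\to0$. Hence
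$\int\Gamma_r(u_k)\dd\mu\le\limsup_l\E(u_k-u_l)$, and we let $r\to\infty$ and then
$k\to\infty$.
\end{rem}

Denote the closure by $(\E,\F)$, and put $\E=+\infty$ on $L^2(\mu)\setminus\F$.
The square field and its chain rule extend to $\F$ by continuity. We abbreviate
$\gr u\coloneqq\Gamma^\U(u)^{1/2}$. The map $u\mapsto\gr u$ is a.e.\ a seminorm,
and is continuous from $\F$ to $L^2(\mu)$. The next lemma is standard,
cf.~\cite[Ch.~I]{BH}.

\begin{lem}\label{l:calc}
\begin{enumerate}[$(i)$]
\item Let $u_k\in\F$ be uniformly bounded, with $u_k\to u$ a.e.\ and
$\sup_k\gr{u_k}\in L^2(\mu)$. Then $u\in\F$ and $\gr u\le\limsup_k\gr{u_k}$ a.e.
\item If $u,v\in\F$ are bounded, then $\gr u=\gr v$ a.e.\ on $\{u=v\}$, and
$u\vee v,\ u\wedge v\in\F$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The sequence is bounded in the Hilbert space $\F$, so it converges weakly to
$u$ there. By Mazur's lemma, suitable convex combinations $w_n$ of
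$(u_k)_{k\ge n}$ converge to $u$ in $\F$. They satisfy
$\gr{w_n}\le\sup_{k\ge n}\gr{u_k}$.

$(ii)$ Apply $(i)$ to $\psi_k(u-v)$, where $\psi_k\in\Cb(\R)$, $|\psi_k'|\le1$ and
$\psi_k'(0)=0$. Taking $\psi_k(t)\to t$ gives $\gr{(u-v)}=0$ a.e.\ on $\{u=v\}$.
Taking $\psi_k(t)\to|t|$ gives $|u-v|\in\F$.
\end{proof}

Let $\LL$ be the set of bounded functions $u\in\F$ with $\gr u\le1$ a.e., and let
$\LL_c$ consist of the continuous ones. Both are lattices, by
Lemma~\ref{l:calc}$(ii)$. The \emph{intrinsic distance} is
\[
\sd_\mu(\gamma,\eta)\coloneqq\sup\{u(\gamma)-u(\eta):u\in\LL_c\}.
\]
Since $1\in\F$, using the broad local domain in place of $\F$ gives the same
distance \cite[Prop.~2.26]{DS21}.

\section{Geometric structure}\label{s:geo}

\subsection{Slopes}
The slope of a real function $u$ on an extended metric space is
\[
\slo u(z)\coloneqq\limsup_{z'\to z}\frac{|u(z')-u(z)|}{\sd(z,z')},
\]
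and is $0$ at isolated points. For $L>0$, $n\in\N$ and $k\in\mathbb Z$, consider
\begin{equation}\label{eq:A}
A_{n,k}\coloneqq\Big\{z:\ \tfrac{kL}n\le u(z)<\tfrac{(k+1)L}n,\quad
|u(z')-u(z)|\le L\,\sd(z,z')\ \text{ whenever }\sd(z,z')<\tfrac1n\Big\}.
\end{equation}

\begin{lem}\label{l:level}
The sets $A_{n,k}$ cover $\{\slo u<L\}$, and $u$ is $L$-Lipschitz on each of them.
\end{lem}

\begin{proof}
The first claim is clear. For the second, only pairs of points at distance at
least $1/n$ need checking, and their values differ by less than $L/n$.
\end{proof}

\subsection{Configuration spaces}
The $L^2$-transportation distance is given by
$\sd_\U(\gamma,\eta)^2\coloneqq\inf_q\int\sd^2\dd q$. Here $q$ ranges over the
couplings of $\gamma$ and $\eta$, that is, the measures on $X^2$ with these
marginals, and $\inf\varnothing=+\infty$. The Cheeger energy of $u\in L^2(\mu)$ is
\[
\Ch(u)\coloneqq\inf\Big\{\liminf_k\int\slo{u_k}^2\dd\mu:\
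u_k\text{ bounded, Borel and Lipschitz},\ u_k\to u\text{ in }L^2(\mu)\Big\}.
\]
This is the energy of \cite[\S4.1]{AGS}, without the factor $\frac12$, and is
written $\Ch_*$ in \cite{DS}. The other definitions considered in \cite{DS} agree
with it by the general theory of \cite{AGS,AES,Sav}; we do not use them.

\subsubsection{Metric properties of cylinder functions}
Cylinder functions need not be Lipschitz, but a cut-off makes them so.

\begin{lem}\label{l:cyl}
Let $u=F(\bff^\star)$ with $F\in\Cb(\R^k)$ and $f_1,\dots,f_k\in\Lbs$.
\begin{enumerate}[$(i)$]
\item For every $\gamma\in\U$ we have $\slo u(\gamma)^2\le(\slo g^2)^\star\gamma$,
where $g\coloneqq\sum_i\partial_iF(\bff^\star\gamma)f_i$.
\item There are uniformly bounded, continuous, Lipschitz functions $u_n$ with
$u_n\to u$ pointwise and $\slo{u_n}\le\slo u+\|u\|_\infty/n$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Let $f\in\Lbs$, let $B$ be the $1$-neighborhood of its support, and let
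$\eps>0$. Since $\gamma$ has finitely many points in $B$, there is a constant $C$
such that
\[
|f(y)-f(x)|\le\big(\slo f(x)+\eps\mathbf 1_B(x)\big)\,\sd(x,y)+C\,\sd(x,y)^2,
\qquad x\in\operatorname{supp}\gamma,\ y\in X .
\]
Integrate against a coupling of $\gamma$ and $\eta$, and apply the Cauchy--Schwarz
inequality. Letting $\sd_\U(\gamma,\eta)\to0$ and then $\eps\to0$ gives
$\slo{f^\star}(\gamma)^2\le(\slo f^2)^\star\gamma<\infty$. Apply this to $g$ and to
the $f_i$ in the expansion
$u(\eta)-u(\gamma)=g^\star\eta-g^\star\gamma+O(|\bff^\star\eta-\bff^\star\gamma|^2)$.

$(ii)$ Take a $1$-Lipschitz $h\ge0$ with bounded support and $h\ge1$ on the
supports of the $f_i$. The function $N(\gamma)\coloneqq\|h\|_{L^2(\gamma)}$ is
continuous, and it is $1$-Lipschitz by the triangle inequality in $L^2(q)$. From
$|f_i(y)-f_i(x)|\le C\,(h(x)+h(y))\,\sd(x,y)$ we get
\[
|f_i^\star\eta-f_i^\star\gamma|\le C\,\big(N(\gamma)+N(\eta)\big)\,\sd_\U(\gamma,\eta).
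\]
Thus $u$ is Lipschitz on $\{N\le2n\}$, and we may take
$u_n\coloneqq u\cdot\big(1\wedge(2-N/n)_+\big)$.
\end{proof}

\subsubsection{Duality}
We use Egerv\'ary's theorem \cite[Thm.~17.1]{Sch}. For real weights $w_{ij}$
indexed by the product of two finite sets, the largest total weight of a partial
matching equals the minimum of $\sum_ia_i+\sum_jb_j$ over $a_i,b_j\ge0$ with
$a_i+b_j\ge w_{ij}$. (Negative weights can be discarded on both sides.)

Put $h_r\coloneqq(r-\sd(o,\cdot))_+$. This function is $1$-Lipschitz, and is
positive exactly on $B_r$.

\begin{lem}\label{l:dual}
Let $\gamma=\sum_{i\in I}\delta_{x_i}$ and $\eta=\sum_{j\in J}\delta_{y_j}$ be in
$\U$, and let $T>0$. At least one of the following holds.
\begin{enumerate}[$(a)$]
\item There is a bijection $\sigma\colon I\to J$ with
$\sum_i\sd(x_i,y_{\sigma(i)})^2\le T^2$.
\item There are $r>0$ and numbers $p_j\ge-h_r(y_j)^2$, for $j$ in
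$J_r\coloneqq\{j:y_j\in B_r\}$, such that
\[
g^\star\gamma-\sum_{j\in J_r}p_j>T^2,\qquad\text{where}\quad
g\coloneqq h_r^2\wedge\min_{j\in J_r}\big(p_j+\sd(\cdot,y_j)^2\big).
\]
\end{enumerate}
\end{lem}

Note that such a $g$ vanishes outside $B_r$, because $\sd(\cdot,y_j)\ge h_r(y_j)$
there.

\begin{proof}
Fix $r\in\N$, write $h=h_r$, and let $I_r\coloneqq\{i:x_i\in B_r\}$. Apply
Egerv\'ary's theorem on $I_r\times J_r$ to
$w_{ij}\coloneqq h(x_i)^2+h(y_j)^2-\sd(x_i,y_j)^2$. We obtain an optimal partial
matching $M_r$ and optimal numbers $a_i,b_j$. Set $p_j\coloneqq b_j-h(y_j)^2$. The
constraints on $a_i,b_j$ give $p_j\ge-h(y_j)^2$ and $g(x_i)\ge h(x_i)^2-a_i$. Hence
\begin{align*}
g^\star\gamma-\sum_{J_r}p_j
&\ge\sum_{I_r}h(x_i)^2+\sum_{J_r}h(y_j)^2-\sum_{M_r}w_{ij}\\
&=\sum_{M_r}\sd(x_i,y_j)^2+\sum_{i\text{ unmatched}}h(x_i)^2
+\sum_{j\text{ unmatched}}h(y_j)^2 .
\end{align*}
If $(b)$ fails, the last line is at most $T^2$ for every $r$. A given point of
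either configuration is then matched as soon as $h_r>T$ at that point. Its partner
is one of the finitely many points of the other configuration within distance $T$.
By a diagonal argument, along some sequence of radii every index in $I$ and in $J$
has an eventually constant partner. This defines a bijection, and it satisfies
$(a)$ by Fatou's lemma.
\end{proof}

\subsubsection{Functions realizing the distance}
Suppose that alternative $(b)$ holds, and let $0<s<T$. For $t\in[s,T]$ set
\[
f_t\coloneqq\frac{h_r^2}{2t}\wedge\min_{j\in J_r}
\Big(\frac{p_j}{2T}+\frac{\sd(\cdot,y_j)^2}{2t}\Big),\qquad
G_t\coloneqq f_t^\star-\frac1{2T}\sum_{j\in J_r}p_j-\frac t2 .
\]
Like $g$, the functions $f_t$ vanish outside $B_r$. They are bounded and Lipschitz
uniformly in $t$. Since $f_T=g/2T$, we have $G_T(\gamma)>0$. Choose a
non-decreasing $\varphi\in\Cb(\R)$ with $\varphi=0$ on $(-\infty,0]$ and
$\varphi=1$ on $[G_T(\gamma),\infty)$, and define
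\begin{equation}\label{eq:v}
v\coloneqq\int_s^T\varphi(G_t)\dd t .
\end{equation}
Below, $\partial_t^+$ denotes the right derivative.

\begin{prop}\label{p:v}
The function $v$ is bounded, continuous and $1$-Lipschitz, and
$v(\gamma)-v(\eta)=T-s$. Moreover, everywhere on $\U$,
\begin{equation}\label{eq:HJ}
\big((\slo{f_t}^2)^\star\big)^{1/2}\le-\partial_t^+G_t,\qquad s\le t<T .
\end{equation}
\end{prop}

\begin{proof}
Continuity follows by dominated convergence. Since $G_t$ decreases in $t$, we have
$G_t(\gamma)\ge G_T(\gamma)$, and so $v(\gamma)=T-s$. Since $f_t(y_j)\le p_j/2T$
for $j\in J_r$, we have $G_t(\eta)<0$, and so $v(\eta)=0$.

The function $f_t$ is a minimum of finitely many functions $c+\ell^2/2t$, with $c$
constant and $\ell\ge0$ a $1$-Lipschitz function. Given $x$ and $t$, let $\lambda$
be the largest value of $\ell(x)$ among those attaining the minimum. Then
$\slo{f_t}(x)\le\lambda/t$ and $\partial_t^+f_t(x)=-\lambda^2/2t^2$. Summing over
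the points of a configuration gives
$-\partial_t^+G_t\ge\frac12\big(1+(\slo{f_t}^2)^\star\big)$, which implies
\eqref{eq:HJ}.

Finally, let $\sd_\U(\zeta,\zeta')<\delta$ and $s\le t\le T-\delta$. The inequality
$(a+b)^2/(t+\delta)\le a^2/t+b^2/\delta$ gives
$f_{t+\delta}(x')\le f_t(x)+\sd(x,x')^2/2\delta$. Integrating against a coupling of
cost less than $\delta^2$, we get $G_{t+\delta}(\zeta')\le G_t(\zeta)$. As
$0\le\varphi\le1$, it follows that $v(\zeta')\le v(\zeta)+\delta$.
\end{proof}

If $T<\sd_\U(\gamma,\eta)$, then alternative $(a)$ fails, so $(b)$ holds. Therefore
\begin{equation}\label{eq:sup}
\sd_\U(\gamma,\eta)=\sup\{v(\gamma)-v(\eta):v\text{ of the form \eqref{eq:v}}\}.
\end{equation}
In particular $\sd_\U$ is lower semicontinuous, hence Borel, on $\U^2$. On the
other hand, $(b)$ implies $\sd_\U(\gamma,\eta)\ge T$ by Proposition~\ref{p:v}.
Thus $(a)$ holds whenever $T>\sd_\U(\gamma,\eta)$.

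\section{Interplay between the two structures}\label{s:inter}

\subsection{The Rademacher property}
We use the lattice approximation theorem of M.~H.~Stone \cite[Thm.~1]{Sto}. If a
lattice of continuous functions on a compact space approximates a continuous
function arbitrarily well at every pair of points, then it approximates that
function uniformly.

\begin{thm}[Rademacher]\label{t:rad}
Assume \RadS. Then $\sd_\U\le\sd_\mu$. Every bounded $\mu$-measurable
$L$-Lipschitz function $u$ belongs to $\F$, with $\gr u\le L$ a.e. If $u$ is also
Borel, then $\gr u\le\slo u$ a.e.
\end{thm}

\begin{proof}
\emph{Step 1: $\sd_\U\le\sd_\mu$.} By \eqref{eq:sup}, it suffices to show that each
$v$ as in \eqref{eq:v} is in $\LL_c$. By \RadS\ and \eqref{eq:HJ}, for $s\le t<T$
the function $w_t\coloneqq\varphi(G_t)$ is in $\F$, and
\[
\gr{w_t}\le\varphi'(G_t)\,\big((\slo{f_t}^2)^\star\big)^{1/2}\le-\partial_t^+w_t
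\quad\text{a.e.}
\]
Let $v_n\in\F$ be the left Riemann sum of \eqref{eq:v} with $n$ equal steps. Then
$\gr{v_n}$ is at most the corresponding Riemann sum of $-\partial_t^+w_t$.

For each $\zeta\in\U$, the map $t\mapsto w_t(\zeta)$ is continuous and piecewise
$\mathcal C^1$ on $[s,T]$. Indeed, only finitely many points $x$ of $\zeta$
contribute, and $f_t(x)$ is a minimum of finitely many affine functions of $1/t$.
Hence
\[
v_n\to v,\qquad\limsup_n\gr{v_n}\le w_s-w_T\le1\quad\text{a.e.}
\]
Moreover $\gr{v_n}^2\le C\,\mathbf 1_{B_{r+1}}^\star\in L^1(\mu)$, with $C$
independent of $n$. Lemma~\ref{l:calc}$(i)$ gives $v\in\LL_c$.

\emph{Step 2: a bounded $\mu$-measurable $u$ that is $1$-Lipschitz on a
$\mu$-measurable set $\Lambda$ agrees a.e.\ on $\Lambda$ with an element of $\LL$.}
By Lusin's theorem there are compact sets $K_1\subset K_2\subset\dots\subset\Lambda$,
exhausting $\Lambda$ up to a null set, such that each $u|_{K_n}$ is continuous. On
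$\Lambda$ we have $|u(\gamma)-u(\eta)|\le\sd_\mu(\gamma,\eta)$ by Step~1. The lattice
$\LL_c$ is stable under $w\mapsto aw+b$ for $|a|\le1$ and $b\in\R$, so it
approximates $u$ at every pair of points of $\Lambda$.

Stone's theorem gives $u_n\in\LL_c$ with $|u_n-u|\le1/n$ on $K_n$. By truncation we
may assume $|u_n|\le\sup|u|$. Two applications of Lemma~\ref{l:calc}$(i)$ show that
$\inf_m\sup_{n\ge m}u_n\in\LL$, and this function equals $u$ on $\bigcup_nK_n$.

Taking $\Lambda=\U$ and rescaling proves the second assertion of the theorem.

\emph{Step 3: the slope bound.} Let $u$ be bounded, Borel and Lipschitz, so that
$u\in\F$. Let $L>0$ be rational. The sets \eqref{eq:A} are complements of
projections of Borel subsets of $\U^2$, hence $\mu$-measurable
\cite[Thm.~21.10]{Kec}. By Lemma~\ref{l:level}, Step~2 and
Lemma~\ref{l:calc}$(ii)$, we have $\gr u\le L$ a.e.\ on each of them, and thus a.e.\
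on $\{\slo u<L\}$. It follows that $\gr u\le\slo u$ a.e.
\end{proof}

\subsection{Identification of forms}

\begin{thm}\label{t:forms}
Assume \RadS, and that $\slo f^2\le\Gamma(f)$ $\sm$-a.e.\ for all $f\in\D$. Then
$\E=\Ch$ on $L^2(\mu)$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:rad}, $\E(u)\le\int\slo u^2\dd\mu$ for every bounded Borel
Lipschitz $u$. Since $\E$ is lower semicontinuous on $L^2(\mu)$, we get $\E\le\Ch$.

Conversely, let $u=F(\bff^\star)$ be a cylinder function. Outside one $\sm$-null
set,
\[
\slo{(a\cdot\bff)}^2\le\sum_{i,j}a_ia_j\,\Gamma(f_i,f_j)
\]
for all $a\in\mathbb Q^k$, and then for all $a\in\R^k$ by continuity. Almost every
configuration avoids this set, so Lemma~\ref{l:cyl}$(i)$ gives $\slo u\le\gr u$
a.e. Lemma~\ref{l:cyl}$(ii)$ then gives $\Ch(u)\le\E(u)$. The inequality extends to
$\F$, because cylinder functions are dense in $\F$ and $\Ch$ is lower
semicontinuous.
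\end{proof}

\subsection{Identification of distances}\label{ss:dist}
Let $\pi_r$ be the Poisson measure with intensity $\sm|_{B_r}$, and let $\F_r$ be
the domain of the closure of $\int\Gamma_r(\cdot)\dd\pi_r$ on cylinder functions.
An increasing sequence of closed sets $\Xi_k$ is a \emph{nest} if the functions
vanishing a.e.\ outside some $\Xi_k$ are dense in $\F_r$. We make the following
assumptions for all $r,n\in\N$.
\begin{itemize}[leftmargin=4.5em]
\item[\cSL] The form $\int\Gamma^{\otimes n}(\cdot)\dd\sm^{\otimes n}$ on Lipschitz
functions on $B_r^n$ is closable, and we denote the domain of its closure by
$\F_{r,n}$. Every bounded continuous function in $\F_{r,n}$ with square field at
most $1$ is $1$-Lipschitz for the $\ell^2$-product distance.
\item[\CE] For $\mu$-a.e.\ $\eta$ we have $\mu_r^\eta=\theta\,\pi_r$, where the
density $\theta$ is essentially bounded away from $0$ on each set of some nest.
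\end{itemize}
These follow from \cite[Ass.~5.16, 5.17]{DS}. There $\theta$ is bounded from both
sides on the interiors of the sets of a well-separated nest, and each such set lies
in the interior of the next. We write $\gr{U}$ also for the root of the square field
on $\F_{r,n}$, where Lemma~\ref{l:calc} holds with the same proof.

\begin{thm}\label{t:dist}
Assume \cSL\ and \CE. Then $\sd_\mu\le\sd_\U$. If \RadS\ holds as well, then
$\sd_\mu=\sd_\U$.
\end{thm}

\begin{proof}
In view of Theorem~\ref{t:rad}, we need only show that every $u\in\LL_c$ is
$1$-Lipschitz.

\emph{Step 1: conditioning.} Take cylinder functions $u_k\to u$ in $\F$. Compose
them with a function in $\Cb(\R)$ equal to the identity near the range of $u$, and
pass to a subsequence. We may then assume that $|u_k|\le M$, that $u_k\to u$ and
$\gr{u_k}\to\gr u$ a.e., and that $\sup_k\gr{u_k}\in L^2(\mu)$.

By disintegration we can fix one $\eta$ such that, for all $r\in\N$, condition \CE\
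holds and the functions $u_k^r\coloneqq u_k(\cdot+\out)$ satisfy
\begin{equation}\label{eq:cond}
u_k^r\to u(\cdot+\out)\ \text{ and }\ \limsup_k\Gamma_r(u_k^r)\le1
\quad\mu_r^\eta\text{-a.e.},\qquad
\sup_k\Gamma_r(u_k^r)\in L^1(\mu_r^\eta).
\end{equation}

\emph{Step 2: removing the density.} Fix $r,n\in\N$, and let
$\mathfrak L(x_1,\dots,x_n)\coloneqq\sum_i\delta_{x_i}$ on $B_r^n$. The restriction
of $\pi_r$ to $n$-point configurations is a constant multiple of
$\mathfrak L_\sharp\sm^{\otimes n}$. For a cylinder function $w$, the function
$w\circ\mathfrak L$ is Lipschitz, with square field $\Gamma_r(w)\circ\mathfrak L$.
Hence $w\mapsto w\circ\mathfrak L$ is a bounded map from $\F_r$ to $\F_{r,n}$.

Approximate the constant $1$ in $\F_r$ by functions vanishing outside sets of the
nest. Truncate them, pull them back by $\mathfrak L$, and pass to a subsequence.
This gives $e_j\in\F_{r,n}$ with $0\le e_j\le1$, such that
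\[
e_j\to1\ \text{ and }\ \gr{e_j}\to0\quad\text{a.e.},\qquad
\sup_j\gr{e_j}\in L^2(\sm^{\otimes n}),
\]
and $\theta\circ\mathfrak L$ is essentially bounded away from $0$ on each set
$\{e_j\ne0\}$. In particular $\theta\circ\mathfrak L>0$ a.e.

Put $U_k\coloneqq u_k^r\circ\mathfrak L$ and
$U\coloneqq u(\mathfrak L(\cdot)+\out)$. By the Leibniz rule,
\[
\gr{(e_jU_k)}\le e_j\gr{U_k}+M\gr{e_j}.
\]
For fixed $j$, the right-hand side is dominated in $L^2(\sm^{\otimes n})$, by
\eqref{eq:cond} and the lower bound on $\theta$. Lemma~\ref{l:calc}$(i)$ gives
$e_jU\in\F_{r,n}$ and $\gr{(e_jU)}\le1+M\gr{e_j}$. The same lemma, as $j\to\infty$,
gives $U\in\F_{r,n}$ and $\gr U\le1$. Since $U$ is continuous, it is $1$-Lipschitz
by \cSL.

\emph{Step 3: conclusion.} Let $\sd_\U(\gamma,\xi)<T$. By the remark after
\eqref{eq:sup}, we can write $\gamma=\sum_i\delta_{x_i}$ and
$\xi=\sum_i\delta_{y_i}$ with $\sum_i\sd(x_i,y_i)^2\le T^2$. Let $\gamma_n$ and
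$\xi_n$ be the sums of the first $n$ terms. For all large $r$, Step~2 gives
\[
|u(\gamma_n+\out)-u(\xi_n+\out)|\le T .
\]
Let $r\to\infty$, and then let $n$ increase to $\gamma(X)$. The continuity of $u$
yields $|u(\gamma)-u(\xi)|\le T$.
\end{proof}

Theorems~\ref{t:rad}, \ref{t:forms} and \ref{t:dist} are parts $(i)$--$(iii)$ of
the Main Theorem.

\section{Examples}\label{s:ex}

\subsection{Cores satisfying \texorpdfstring{\RadS}{(Rad*)}}

\begin{prop}\label{p:suff}
Assume \Rad. Suppose that for every $f\in\Lbs$ there are $f_k\in\D$ with
\begin{equation}\label{eq:approx}
\int\big(|f_k-f|+\Gamma(f_k-f)\big)\dd\sm_\mu\longrightarrow0 .
\end{equation}
Then \RadS\ holds. Such $f_k$ exist in each of the following cases:
\begin{enumerate}[$(a)$]
\item $\D=\Lbs$;
\item $X$ is a complete Riemannian manifold with its standard square field, and
$\D=\mathcal C_c^\infty$;
\item $\Lbs$ is contained in the domain of $\E^X$, and $\sm_\mu\le C\sm$ for some
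constant $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in\Lbs$. On each set of Lemma~\ref{l:level}, $f$ agrees with an
$L$-Lipschitz function on $X$, by McShane's extension theorem. So \Rad\ and the
locality of $\Gamma$ give $\Gamma(f)\le\slo f^2$ a.e. By \eqref{eq:approx},
$f_k^\star\to f^\star$ and $\Gamma(f_k)^\star\to\Gamma(f)^\star$ in $L^1(\mu)$. Along
a subsequence the convergence is a.e.\ and dominated. Lemma~\ref{l:calc}$(i)$,
applied to the cylinder functions $\varphi(f_k^\star)$, gives \RadS.

In case $(a)$ take $f_k=f$. In case $(b)$, mollification in charts gives
equi-Lipschitz $f_k$, supported in a fixed compact set, with $f_k\to f$ uniformly
and $\nabla f_k\to\nabla f$ a.e. Dominated convergence gives \eqref{eq:approx}.

In case $(c)$, take $g_k\in\D$ converging to $f$ in the form norm. Choose
$\psi_\eps\in\Cb(\R)$ vanishing on $[-\eps,\eps]$, with $0\le\psi_\eps'\le1$ and
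$\psi_\eps'(t)\to1$ as $\eps\to0$ for $t\ne0$. Then $\psi_\eps(g_k)\to\psi_\eps(f)$
in the form norm. The convergence also holds in $L^1(\sm)$, because
$\operatorname{supp}f$ has finite measure and $|\psi_\eps(g_k)|\le g_k^2/\eps$ outside
it. Finally $\psi_\eps(f)\to f$ in both norms, and a diagonal sequence satisfies
\eqref{eq:approx}.
\end{proof}

\subsection{Necessity of \texorpdfstring{\RadS}{(Rad*)}}
The next result is the converse part of the Main Theorem.

\begin{prop}\label{p:nec}
Each of the following implies \RadS:
\begin{enumerate}[$(a)$]
\item $\sd_\U\le\sd_\mu$;
\item every bounded continuous $1$-Lipschitz function on $\U$ is in $\LL_c$;
\item $\E\le\Ch$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $(a)$. Steps~2 and~3 of the proof of Theorem~\ref{t:rad} use nothing else,
so $\gr{u_n}\le\slo{u_n}$ for the approximations $u_n$ of $\varphi(f^\star)$ in
Lemma~\ref{l:cyl}$(ii)$. Lemma~\ref{l:cyl}$(i)$ and Lemma~\ref{l:calc}$(i)$ now give
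\RadS. By \eqref{eq:sup}, $(b)$ implies $(a)$.

Assume $(c)$. The algebra $\mathcal A$ of bounded continuous Lipschitz functions is
then contained in $\F$. Let $v,g\in\mathcal A$, with $v$ $1$-Lipschitz. The square
fields of $g\cos(nv)$ and $g\sin(nv)$ add up to $\gr g^2+n^2g^2\gr v^2$. Their
squared slopes add up to at most $n^2g^2+O(n)$, uniformly on $\U$. Apply $(c)$,
divide by $n^2$ and let $n\to\infty$, to get
\[
\int g^2\gr v^2\dd\mu\le\int g^2\dd\mu .
\]
By \eqref{eq:sup}, $\mathcal A$ separates points. By the theorems of Lusin and
Stone--Weierstrass and by truncation, the indicator of any Borel set is a bounded
a.e.\ limit of elements of $\mathcal A$. Hence $\gr v\le1$ a.e., which is $(b)$.
\end{proof}

\subsection{A counterexample}
We finish by showing that the hypotheses of \cite[Thms.~5.2, 5.8, 5.25]{DS} do not
imply \RadS. By Proposition~\ref{p:nec}, they then imply none of the conclusions of
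those theorems.

\begin{ese}\label{e:counter}
Let $X=\R^3$, with Lebesgue measure, $o=0$ and $\Gamma(f)=|\nabla f|^2$. Let $S$ be
the segment from $0$ to $e\coloneqq(1,0,0)$. For distinct $a,b\in S$, let
$w_{a,b}(x)\coloneqq c\,(|x-a|^{-2}+|x-b|^{-2})$ on the ball with diameter $[a,b]$,
and $w_{a,b}\coloneqq0$ elsewhere. For a suitable absolute constant $c$, the
potential estimate \cite[Lem.~7.16]{GT} on that ball gives, for all smooth $f$,
\begin{equation}\label{eq:riesz}
|f(b)-f(a)|\le\int|\nabla f|\,w_{a,b}\dd x .
\end{equation}
Also $\int w_{a,b}\dd x\le8\pi c\,|b-a|$. Choose disjoint open subintervals
$(a_j,b_j)$ of $S$ with dense union, and with total length so small that
$w\coloneqq\sum_jw_{a_j,b_j}$ has integral at most $\frac12$. Set
\[
\D\coloneqq\Big\{f\in\mathcal C_c^\infty(\R^3):\ \partial_1f=0\text{ on }
S\setminus\textstyle\bigcup_j(a_j,b_j)\Big\},\qquad
\rho\coloneqq1+w+w_{0,e},
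\]
and let $\mu$ be the Poisson measure with intensity $\rho\dd x$.

\emph{The hypotheses of \cite{DS} hold.} The algebra $\D$ is stable under smooth
compositions. Since the intervals are dense, it contains bump functions with
arbitrarily small support around every point, so it generates the topology. It
also contains all test functions that are constant near $S$. A segment in $\R^3$
has zero capacity, so $\E^X$ is the standard form on $W^{1,2}(\R^3)$. Hence \Rad,
$(\otimes)$ and \cSL\ hold.

The intensity is locally finite and absolutely continuous, and \AC\ holds. The
conditional law $\mu_r^\eta$ has density proportional to $\prod_{x\in\gamma}\rho(x)$
with respect to $\pi_r$. Since $\rho\ge1$, convergence in the weighted Sobolev norm
on $B_r^n$ implies convergence in $W^{1,2}(B_r^n)$. This gives \CC, and $\E$ is
closable by Remark~\ref{r:standing}.

Let $\Xi_k$ consist of the configurations in $B_r$ with at most $k$ points, all at
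distance at least $1/k$ from $S$. These sets are well separated, and they form a
nest because $S$ has zero capacity. The weight $\rho$ is bounded outside every
neighborhood of $S$, so the density is bounded from both sides on each $\Xi_k$.
Thus \CE\ holds in the form stated in \cite{DS}.

\emph{Condition \RadS\ fails.} Take $f\in\mathcal C_c^\infty(B_3)$ with $f(x)=x_1$
on $B_2$, and $\varphi\in\Cb(\R)$ equal to the identity on $[-2,2]$. Suppose that
cylinder functions $u_k$ converge to $\varphi(f^\star)$ in $\F$. Condition on the
configuration outside $B_3$, and restrict to the event that $B_3$ contains exactly
one point. After passing to a subsequence, we find $\eta$ such that the functions
$g_k(x)\coloneqq u_k(\delta_x+\eta_{B_3^{\mathrm c}})$ converge to $x_1$ in
$L^2(B_2,\rho\dd x)$, with gradients that are Cauchy in that space. As $\rho\ge1$,
the limit of the gradients is $e$. Hence $\int_{B_2}|\nabla g_k-e|\,\rho\dd x\to0$.

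Applying \eqref{eq:riesz} to $g_k-x_1$ with $(a,b)=(0,e)$ gives
$g_k(e)-g_k(0)\to1$. On the other hand, each $g_k$ is a constant plus an element of
$\D$, so that
\[
g_k(e)-g_k(0)=\sum_j\big(g_k(b_j)-g_k(a_j)\big)\le\int|\nabla g_k|\,w\dd x
\longrightarrow\int w\dd x\le\tfrac12 .
\]
This contradiction shows that $\varphi(f^\star)\notin\F$.
\end{ese}

\end{document}
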